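\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\pa}{\partial}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\numberwithin{equation}{section}

\title{\bf Conformal quantum mechanics as a gravitating Floquet-Dirac system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It has been proposed that the eigenstates of conformal quantum mechanics correspond to spacetimes of a two-dimensional dilaton gravity with a massless fermion. We establish an exact correspondence for all states of finite energy, pure or mixed, and all couplings $g\geq-\frac14$. The bulk is semiclassical Jackiw-Teitelboim gravity with a fermion of mass $\mu$, where $g=4\mu^2-\frac14$. The dilaton produced by a state is $-\frac{\kappa}{2}\langle B\tanh\pi B\rangle$, where $B$ is the conformal generator that fixes the bulk point. We prove that the spacetime determines the state if and only if the fermion is massive, and we give the inversion formula. All $N$-point functions built from the non-conformal vacuum and the non-primary operator are shown to be vacuum correlators of the same bulk fermion. As an application, a periodic trap gives a unitary Floquet-Dirac system. For a massive fermion, it has states with a periodic spacetime exactly when the trap is stable.
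\end{abstract}

\section{Introduction}

The inverse square potential of de Alfaro, Fubini and Furlan \cite{dAFF} is the standard example of conformal quantum mechanics (CQM). It shares its symmetry algebra with AdS$_2$ and was put forward as the boundary theory of that space in \cite{CJPS,JP}. The model has no invariant state. Its correlation functions are built from the lowest eigenstate of a compact generator $R$, the $R$-vacuum, and from an operator that is not primary, and yet they are conformally covariant. Those works found bulk counterparts for the two- and three-point functions. The four-point function is a single conformal block, and finding a bulk model for it was posed as a problem in \cite{JP}.

De Le\'on Ard\'on \cite{dLA} proposed a dilaton gravity with a massless fermion as the dual description. He assigned a spacetime to each eigenstate of $R$ and read the Dirac equation as a Floquet problem. In the worldline version of that proposal, the geometry is accurate for low-lying states at strong coupling. In the fermionic version, the metric is complex and the Floquet operator is not Hermitian. In both, the metric is chosen so as to reproduce one eigenvalue equation, so a superposition or a mixture is assigned no spacetime.

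Several ingredients of an exact description are known. The modes of a fermion in AdS$_2$ carry the same representation as CQM \cite{ST,SB}. Recently, Betzios \cite[section 4.3]{Betzios} showed that the generators of \cite{dAFF} act directly on the light-front wave function of this fermion. In Jackiw-Teitelboim gravity \cite{JT}, the dilaton is an integral of the stress tensor \cite{AP,MT}, which can be read as a modular Hamiltonian \cite{CV}. A classical particle produces a kink in it \cite{GLTV}, and massless fermions were studied in \cite{LMMT}. Kriel, van Zyl and Scholtz \cite{KZS} obtained the source-free dilatons as expectation values of the three CQM generators on the manifold of coherent states. Finally, individual conformal blocks are computed by geodesic Witten diagrams \cite{HKPS} and by Wilson networks \cite{AKK}.

To our knowledge, this leaves two questions unanswered:
\begin{itemize}
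\item Which real solution of the gravitational equations belongs to an arbitrary CQM state, and can the state be recovered from it?
\item Are all the $N$-point functions of \cite{CJPS,JP} vacuum correlators of operators in the same bulk theory?
\end{itemize}

We answer both. Section 2 collects what we need about CQM. In section 3 we first recall the light-front dictionary, in a form that allows a time-dependent trap. The new results follow it. Equation \eqref{main1} gives the spacetime of any state in closed form. Equation \eqref{main2} inverts this map for every $g>-\frac14$. At $g=-\frac14$, where the fermion is massless, we determine exactly which information is lost. Equations \eqref{main3} and \eqref{main4} give the primary operators and the $N$-point functions in the bulk. We then apply the inversion to periodic traps. Section 4 summarizes the correspondence and its limits, and two computations are given in the appendices.

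\section{CQM review}

The Hamiltonian is $H=\frac12(p^2+g/q^2)$ on $q>0$. We write
\be
g=4\mu^2-\tfrac14,\qquad r_0=\mu+\tfrac12,\qquad \mu>-\tfrac12,
\ee
and take the self-adjoint realization whose wave functions behave as $q^{2\mu+1/2}$ at the origin. This covers every $g\geq-\frac14$, with both conformal boundary conditions when $-\frac14<g<\frac34$.

Set $x=q^2/2$ and write the wave function as $q^{1/2}c(x)$. The Hilbert space becomes $L^2(\mathbb R_+,\ud x)$ and the generators become
\be
H=-\pa_x\,x\,\pa_x+\frac{\mu^2}{x},\qquad D=i\Big(x\pa_x+\frac12\Big),\qquad K=x .
\ee
They obey $i[D,H]=H$, $i[D,K]=-K$ and $i[K,H]=2D$. They generate a unitary representation of the universal cover of $SL(2,\mathbb R)$, whose operators we call conformal transformations. The compact generator $R=\frac12(H+K)$ has the orthonormal eigenbasis
\be
R|n\rangle=r_n|n\rangle,\qquad r_n=r_0+n,\qquad
\langle x|n\rangle\propto(-1)^nx^\mu\ue^{-x}L_n^{2\mu}(2x).
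\label{basis}
\ee
By a \emph{state} we mean a density matrix $\rho$ of finite energy, $\Tr\rho R<\infty$.

Let $B$ be a real combination of $H$, $D$ and $K$. The ladder operators $L_\pm=\frac12(K-H)\pm iD$ satisfy $L_\mp L_\pm=R(R\pm1)-r_0(r_0-1)$, and $R\geq r_0>0$. Hence $B^2\leq C_B^2R^2$, with $C_B$ locally bounded in $B$. The square root is operator monotone, so
\be
|B|\leq C_B\,R .
\label{bound}
\ee
In particular, conformal transformations preserve finiteness of the energy.

The states $|t\rangle=\cO(t)|0\rangle$ of \cite{CJPS,JP}, where $\cO(t)$ is the non-primary operator, are the boundary values from $\im t>0$ of
\be
\langle x|t\rangle=2^{-r_0}(-it)^{-2r_0}x^\mu\ue^{-ix/t},\qquad
\langle t_1|t_2\rangle=\frac{\Gamma(2r_0)}{[2i(\bar t_1-t_2)]^{2r_0}} .
\label{tstates}
\ee
They satisfy $\ue^{iHs}|t\rangle=|t+s\rangle$. For $\im t>0$ they span a dense subspace, and each is a multiple of $V|0\rangle$ for some conformal transformation $V$.

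A primary operator at $t=0$ commutes with the group generated by $K$, so it is a function of $x$. Dilatations force this function to be a power. Up to normalization, the primary of dimension $\Delta$ is therefore
\be
O_\Delta(t)=K(t)^{-\Delta},\qquad K(t)=\ue^{iHt}K\ue^{-iHt}=K-2tD+t^2H .
\ee
The $N$-point functions of \cite{CJPS,JP} are
\be
\langle t_1|O_{\Delta_2}(t_2)\cdots O_{\Delta_{N-1}}(t_{N-1})|t_N\rangle .
\label{Npt}
\ee

We also allow a harmonic trap with an arbitrary smooth real strength $W(t)$,
\be
i\pa_tc=\big(H+W(t)K\big)c .
\label{schr}
\ee
Evolution with $H$ is the case $W=0$, and evolution with $2R$ is the case $W=1$. The evolution operator $U(t)$ is always a conformal transformation. Substitution shows that \eqref{schr} is solved by
\be
c=y^{-2r_0}x^\mu\ue^{-\zeta x},\qquad \zeta=-i\frac{\dot y}{y},\qquad \ddot y+Wy=0,\qquad y(0)=1 .
\label{elem}
\ee
Here $\dot\zeta=i(W-\zeta^2)$. We take $\re\zeta(0)>0$, and then $\re\zeta>0$ at all times because $\im(\bar y\dot y)$ is conserved. Finite linear combinations of these solutions and of their derivatives with respect to $\zeta(0)$ will be called \emph{elementary}. They include the evolution of every finite combination of the $|n\rangle$.

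\section{Geometric description: an exact solution}

\subsection{Dirac equation in 1+1}

Consider Jackiw-Teitelboim gravity with unit AdS radius and a minimally coupled fermion of mass $\mu$,
\be
S=\frac1{2\kappa}\int\ud^2X\sqrt{-G}\,\Phi\,(\cR+2)+S_{\rm F}[G,\Psi]+S_b ,
\label{action}
\ee
where $S_b$ is a boundary term. We take the fermion to be real, so that there are no separate antiparticles. The dilaton sets $\cR=-2$ and does not enter the Dirac equation. All of the backreaction is in the semiclassical equation
\be
\cE_{ab}(\Phi)\equiv G_{ab}\Box\Phi-\nabla_a\nabla_b\Phi-G_{ab}\Phi=\kappa\,T_{ab},
\label{einstein}
\ee
where $T_{ab}$ is the expectation value of the normal ordered stress tensor. The omitted vacuum term is proportional to $G_{ab}$ and shifts $\Phi$ by a constant. By a \emph{spacetime} we mean a pair $(G,\Phi)$.

We label each point of AdS$_2$ by the boost that fixes it:
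\be
B=\alpha H+\beta D+\gamma K,\qquad \beta^2-4\alpha\gamma=1,\qquad
\ud s^2=4\,\ud\alpha\,\ud\gamma-\ud\beta^2 .
\label{hyperboloid}
\ee
Global AdS$_2$ is the universal cover of this hyperboloid. Conformal transformations act by the isometries $B\mapsto VBV^\dagger$. The source-free solutions $\Phi_h$ of \eqref{einstein} are the linear functions of $(\alpha,\beta,\gamma)$.

Each trap defines a chart,
\be
B(t,\lambda)=U^\dagger(t)\,(D+\lambda K)\,U(t),\qquad \lambda\in\mathbb R .
\label{chart}
\ee
The algebra gives $\ud B=U^\dagger[(-H-2\lambda D+WK)\ud t+K\ud\lambda]U$, and so
\be
\ud s^2=-4\,\ud t\,\big[\ud\lambda+(\lambda^2+W(t))\,\ud t\big].
\label{metric}
\ee
For $W=1$ and $\lambda=\tan\theta$ this is the global metric $[-\ud(2t+\theta)^2+\ud\theta^2]/\cos^2\theta$.

The vectors $k=\pa_\lambda$ and $\ell=\pa_t-(\lambda^2+W)\pa_\lambda$ are null, with $G(k,\ell)=-2$ and
\be
[k,\ell]=-2\lambda k,\qquad \nabla_kk=\nabla_k\ell=0,\qquad
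\nabla_\ell k=2\lambda k,\qquad \nabla_\ell\ell=-2\lambda\ell .
\label{frame}
\ee
Therefore $\Box=-k\ell$ on scalars, and
\be
\cE_{kk}=-k^2\Phi,\qquad \cE_{k\ell}=(2-\Box)\Phi,\qquad
\cE_{\ell\ell}=-(\ell+2\lambda)\ell\,\Phi .
\label{components}
\ee
Let $u,v$ be the components of a spinor in this frame, so that its current has $J_k=|u|^2$ and $J_\ell=|v|^2$. The Dirac equation reads
\be
(\ell-\lambda)u=-\mu v,\qquad kv=\mu u .
\label{dirac}
\ee

Given a solution of \eqref{schr}, define
\be
u=\int_0^\infty\frac{\ud x}{\sqrt{2\pi}}\,\ue^{-i\lambda x}c,\qquad
v=-\lambda u-i\int_0^\infty\frac{\ud x}{\sqrt{2\pi}}\,\ue^{-i\lambda x}\Big(\pa_x-\frac\mu x\Big)c .
\label{dict}
\ee
Thus $x$ is the light-front momentum, as in \cite{Betzios}. The solution \eqref{elem} gives
\be
u=\frac{\Gamma(\mu+1)}{\sqrt{2\pi}}\,\frac{y^{-2r_0}}{(\zeta+i\lambda)^{\mu+1}},\qquad
v=i(\zeta+i\lambda)u .
\label{uv}
\ee
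The second equation in \eqref{dirac} is immediate. For the first, $\ell(\zeta+i\lambda)=-i(\zeta^2+\lambda^2)$ gives $\ell u=[(\mu+1)\lambda-i\mu\zeta]u$, as required. Hence every elementary solution of the Schr\"odinger equation gives a solution of the Dirac equation. By \eqref{uv}, it obeys the reflecting boundary condition
\be
u=O(|\lambda|^{-\mu-1}),\qquad v+\lambda u=O(|\lambda|^{-\mu-1}),\qquad \lambda\to\pm\infty .
\label{bc}
\ee

The spinor does not depend on the chart. Indeed, two conformal transformations that give the same light ray of the covering space in \eqref{chart} differ by an element generated by $D$ and $K$. Such an element reparametrizes $\lambda$ affinely and, by \eqref{uv}, transforms $u$ and $v$ as spinor components. For the same reason, \eqref{dict} intertwines conformal transformations with isometries.

Let $(u_n,v_n)$ be the image of $|n\rangle$. The quantum field is $\hat u=\sum_n(u_na_n+\bar u_na_n^\dagger)$, and likewise for $\hat v$. It has the canonical anticommutator on each ray, because the $u_n$ and $\bar u_n$ form an orthonormal basis of $L^2(\mathbb R,\ud\lambda)$. The Fock vacuum $|\Omega\rangle$ is invariant, and the one-particle space is the Hilbert space of CQM. In a one-particle state with wave function $(u,v)$,
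\be
T_{kk}=-\im(\bar u\,ku),\qquad T_{k\ell}=\mu\im(\bar uv),\qquad
T_{\ell\ell}=-\im(\bar v\,\ell v).
\label{stress}
\ee

\subsection{From the state to the spacetime}

Take first an elementary pure state. The $kk$ component of \eqref{einstein} is solved by
\be
\Phi(t,\lambda)=-\frac\kappa2\int_{-\infty}^\infty\ud\lambda'\,|\lambda-\lambda'|\,T_{kk}(t,\lambda').
\label{ray}
\ee
In appendix \ref{appA} we show that this function also solves the other two components. Here we express it in terms of CQM.

Set $\lambda=0$ and expand in eigenfunctions of $D$,
\be
c(x)=\int\frac{\ud\nu}{\sqrt{2\pi}}\,b(\nu)\,x^{-\frac12+i\nu},\qquad
D\,x^{-\frac12+i\nu}=-\nu\,x^{-\frac12+i\nu}.
\ee
For elementary states $b$ decays exponentially. We insert the expansion into \eqref{dict} with the argument of $u$ in the lower half plane, and then approach the real axis. For $\xi>0$ this gives
\be
u(\pm\xi)=\int\frac{\ud\nu}{\sqrt{2\pi}}\,b_\pm(\nu)\,\xi^{-\frac12-i\nu},\qquad
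b_\pm=\ue^{\mp\frac{i\pi}4\pm\frac{\pi\nu}2}\,\frac{\Gamma(\frac12+i\nu)}{\sqrt{2\pi}}\,b .
\ee
Since $|\Gamma(\frac12+i\nu)|^2=\pi/\cosh\pi\nu$, we have $|b_\pm|^2=|b|^2\ue^{\pm\pi\nu}/(2\cosh\pi\nu)$. These are the thermal weights of the Unruh effect \cite{Unruh}. Now $\lambda T_{kk}=\re[\bar u\,i(\lambda\pa_\lambda+\frac12)u]$, so Plancherel's theorem on each half line yields
\be
\int\ud\lambda\,|\lambda|\,T_{kk}=\int\ud\nu\,\nu\,\big(|b_+|^2-|b_-|^2\big)
=\langle c|D\tanh\pi D|c\rangle .
\ee
Moving the origin of the ray to a point $\lambda$ multiplies $c$ by $\ue^{-i\lambda x}$, which replaces $D$ by $D+\lambda K$. With $c(t)=U(t)c(0)$, this is the operator $B(t,\lambda)$. Thus \eqref{ray} equals
\be
\boxed{\;\Phi_\rho(B)=-\frac\kappa2\,\Tr\big[\rho\,B\tanh(\pi B)\big].\;}
\label{main1}
\ee

Now let $\rho$ be any state, and let $\rho_M$ be its truncation to the levels $n\leq M$. By linearity, $\Phi_{\rho_M}$ solves \eqref{einstein}. The operators $R^{1/2}\rho_MR^{1/2}$ converge in trace norm, and by \eqref{bound} the operator $R^{-1/2}B\tanh(\pi B)R^{-1/2}$ is bounded locally uniformly in $B$. So $\Phi_{\rho_M}\to\Phi_\rho$ locally uniformly. By \eqref{einstein}, the stress tensors then converge as distributions, and their limit defines $T_{ab}$ in the state $\rho$.

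We conclude that \emph{for every $\mu>-\frac12$ and every state $\rho$, the solutions of \eqref{einstein} are the real continuous functions $\Phi=\Phi_h+\Phi_\rho$}. No expansion in $\kappa$ or $1/g$ has been made. Replacing $B\tanh\pi B$ by $|B|$ and the generators by numbers gives the kink of a classical particle \cite{GLTV}.

As an example, take the $R$-vacuum and $W=1$. Then $|u_0|^2=A(1+\lambda^2)^{-\mu-1}$, where $A=\Gamma(\mu+1)/(\sqrt\pi\,\Gamma(r_0))$, and \eqref{ray} gives
\be
\Phi_{|0\rangle}=-\frac{\kappa A}2\left[\frac1{(1+\lambda^2)^{\mu+1}}
+2(\mu+1)\lambda\int_0^\lambda\frac{\ud\xi}{(1+\xi^2)^{\mu+2}}\right].
\ee
This allows a check of \eqref{main1} at $\lambda=0$. For $r_0=1$ one finds $|b|^2=2\nu/\sinh\pi\nu$, and indeed $\int2\nu^2\ud\nu/\cosh\pi\nu=\frac12=A$.

\subsection{From the spacetime to the state}

Near the two boundaries, \eqref{ray} approaches $\mp\frac\kappa2\langle B\rangle$. The leading asymptotics therefore contain only the three numbers $\langle H\rangle$, $\langle D\rangle$ and $\langle K\rangle$. We now show that the interior contains the whole density matrix.

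Set $W=1$ and average $\Phi=\Phi_h+\Phi_\rho$ over $0\leq t\leq\pi$ at fixed $\lambda$. Since $U=\ue^{-2iRt}$, this removes the off-diagonal elements of $\rho$. Call the average $\bar\Phi$. The operator $2-\Box$ annihilates $\Phi_h$, so the $k\ell$ equation becomes
\be
(2-\Box)\bar\Phi=\kappa\mu\sum_n\rho_{nn}\im(\bar u_nv_n).
\label{average}
\ee
We need a weight that selects one term of this sum. In appendix \ref{appB} we prove that
\be
w(\lambda)=\frac2{1+\lambda^2}-\frac{4\mu\lambda}{(1+\lambda^2)^{\mu+1}}
\int_0^\lambda(1+\xi^2)^{\mu-1}\ud\xi
\label{weight}
\ee
satisfies
\be
\int_{-\infty}^\infty\ud\lambda\;w\,\im(\bar u_nv_n)=\delta_{n0}.
\label{orth}
\ee
We also show there that $\sqrt{1+\lambda^2}\,|\im(\bar u_nv_n)|\leq2r_n$ and that $w/\sqrt{1+\lambda^2}$ is integrable. Since $\sum_n\rho_{nn}r_n<\infty$, the sum in \eqref{average} is a continuous function and can be integrated against $w$ term by term. The result is $\kappa\mu\rho_{00}$.

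The other matrix elements follow from covariance. By \eqref{main1}, $\Phi_{V^\dagger\rho V}(B)=\Phi_\rho(VBV^\dagger)$ for every conformal transformation $V$. Hence, for $\mu\neq0$,
\be
\boxed{\;\langle0|V^\dagger\rho V|0\rangle=\frac1{\kappa\mu}\int_{-\infty}^\infty\ud\lambda\;
w(\lambda)\,\big[2-\pa_\lambda(1+\lambda^2)\pa_\lambda\big]
\int_0^\pi\frac{\ud t}\pi\,\Phi\big(VB(t,\lambda)V^\dagger\big).\;}
\label{main2}
\ee
This gives $\langle s|\rho|s\rangle$ for all the states \eqref{tstates} with $\im s>0$. The kernel $\langle s|\rho|s'\rangle$ is antiholomorphic in $s$ and holomorphic in $s'$, so it is fixed by its values at $s=s'$. The states $|s\rangle$ span a dense subspace, so the kernel fixes $\rho$. Note that $\Phi_h$ need not be known in advance.

The massless case is different. For $\mu=0$, equations \eqref{basis} and \eqref{dict} give $u_n=\pi^{-1/2}\cos\theta\,\ue^{-i(2n+1)(t+\theta)}$, and therefore
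\be
T_{kk}=\frac{\cos^4\theta}\pi\sum_{m,n}(m+n+1)\,\rho_{mn}\,\ue^{-2i(m-n)(t+\theta)} .
\ee
By \eqref{ray} and the $kk$ equation, $\Phi_\rho$ and $T_{kk}$ determine each other. The spacetime thus records exactly the numbers
\be
\sum_n(2n+j+1)\,\rho_{n+j,n},\qquad j=0,1,2,\ldots
\label{massless}
\ee
For instance, $|1\rangle\langle1|$ and $\frac12(|0\rangle\langle0|+|2\rangle\langle2|)$ have the same spacetime, as do any two diagonal states of equal energy.

We conclude that \emph{the map from states to spacetimes is one-to-one if and only if the fermion is massive, that is, if and only if $g\neq-\frac14$}.

\subsection{$|t\rangle$ basis and $N$-point functions}

Set $W=0$. From \eqref{tstates}, $\langle t|c(0)\rangle=2^{-r_0}\Gamma(2r_0)\lim_{x\to0}x^{-\mu}c(t,x)$ for elementary solutions. Comparison with \eqref{uv} shows that the boundary value of the fermion creates the states $|t\rangle$:
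\be
\chi(t)=\frac{\sqrt{2\pi}\,\Gamma(2r_0)}{2^{r_0}\Gamma(\mu+1)}
\lim_{\lambda\to\infty}\lambda^{\mu+1}\hat u(t,\lambda),\qquad
\chi(t)|\Omega\rangle=i^{\mu+1}|t\rangle .
\label{chi}
\ee
This is the usual boundary dictionary, and it accounts for the two ends of \eqref{Npt}. The insertions $O_\Delta$ are harder, because a local bilinear of the field creates pairs and so leaves the Hilbert space of CQM. We remove the pairs by integrating over a Poincar\'e patch.

Let $\Sigma=-\frac i2:\!\hat u\hat v\!:$ be the scalar bilinear. Its expectation value is $\im(\bar uv)$, so that $\kappa\mu\langle\Sigma\rangle=(2-\Box)\Phi$. In the region $\lambda>0$ put $z=1/(2\lambda)$ and $\tau=t-z$. The metric becomes $(-\ud\tau^2+\ud z^2)/z^2$. The delta-normalized eigenfunctions of $H$ are $J_{2\mu}(2\sqrt{Ex})$ with $E>0$. By \cite[6.614.1]{GR} and \eqref{dirac}, their spinors are
\be
\begin{aligned}
u_E&=\eta\,z\sqrt{Ez}\;\ue^{-iE\tau}\big[J_{\mu-\frac12}(Ez)+iJ_{\mu+\frac12}(Ez)\big],\\
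v_E&=-\tfrac\eta2\sqrt{Ez}\;\ue^{-iE\tau}\big[J_{\mu-\frac12}(Ez)-iJ_{\mu+\frac12}(Ez)\big],
\end{aligned}
\ee
where $\eta$ is a constant phase. The case $\mu=0$ follows by continuity.

Consider matrix elements between states with finitely many particles whose wave functions are smooth and compactly supported in $E>0$. At fixed $z$, those of $\Sigma$ decay rapidly in $\tau$. The pair terms oscillate with frequency $E+E'>0$, so they integrate to zero. What remains is
\be
\int\ud\tau\,\Sigma=2\pi z^2\int_0^\infty\ud E\;E\,
J_{\mu-\frac12}(Ez)J_{\mu+\frac12}(Ez)\;a_E^\dagger a_E .
\ee
We multiply by $z^{\Delta-2}$ and integrate over $z$. The result is $2\pi C(\Delta)\int\ud E\,E^{-\Delta}a_E^\dagger a_E$, with
\be
C(\Delta)=\int_0^\infty\ud\xi\,\xi^\Delta J_{\mu-\frac12}(\xi)J_{\mu+\frac12}(\xi)
=\frac{\Gamma(\frac{1-\Delta}2)\,\Gamma(r_0+\frac\Delta2)}
{2\sqrt\pi\,\Gamma(1-\frac\Delta2)\,\Gamma(r_0-\frac\Delta2)} .
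\ee
For $-2r_0<\Delta<0$ this is \cite[6.574.2]{GR}. The product of Bessel functions behaves as $\sin(2\xi-\pi\mu)/(\pi\xi)+O(\xi^{-2})$. The improper integral therefore converges and is analytic for $-2r_0<\re\Delta<1$, and the formula holds there too. The convergence is uniform for $E$ in compact subsets of $(0,\infty)$, which justifies exchanging the integrals over $z$ and $E$.

We have obtained the second quantization of $H^{-\Delta}$, on a domain that is a core for this operator. The generator $K(t)$ is conjugate to $H$, since $K=\ue^{i\pi R}H\ue^{-i\pi R}$. The corresponding isometry turns $z=1/(2\gamma)$ into
\be
z_t=\frac1{2(\alpha+\beta t+\gamma t^2)},
\ee
and turns the region $\lambda>0$ into the Poincar\'e patch $\cP_t$ on which $z_t>0$. The function $z_t^\Delta$ is the scalar bulk-to-boundary propagator. By covariance,
\be
\boxed{\;\hat O_\Delta(t)\equiv\frac1{2\pi C(\Delta)}\int_{\cP_t}\ud^2X\sqrt{-G}\;z_t^\Delta\,\Sigma
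\;=\;\text{second quantization of }K(t)^{-\Delta}.\;}
\label{main3}
\ee
Here one integrates first along the curves of constant $z_t$. The formula holds as written for $-2r_0<\Delta<\min(1,2r_0)$, where $C$ is finite and non-zero. The matrix elements of the right-hand side are entire in $\Delta$, so it extends to all other dimensions by analytic continuation.

The operators $\hat O_\Delta$ conserve particle number and annihilate $|\Omega\rangle$. They share the second property with light-ray operators \cite{KSD}, for the same reason: the energy is positive. On one-particle states they equal $O_\Delta$. Together with \eqref{chi}, this gives
\be
\boxed{\;\langle t_1|O_{\Delta_2}(t_2)\cdots O_{\Delta_{N-1}}(t_{N-1})|t_N\rangle
=\langle\Omega|\chi(t_1)\hat O_{\Delta_2}(t_2)\cdots\hat O_{\Delta_{N-1}}(t_{N-1})\chi(t_N)|\Omega\rangle\;}
\label{main4}
\ee
for every $N$ and every $\mu>-\frac12$, whenever the left-hand side is defined. The times $t_1$ and $t_N$ carry the usual small imaginary parts.

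No projector has been inserted on the right. Only one-particle states propagate between the operators, which explains why a single conformal block was found in \cite{JP}. The non-conformal vacuum is the excited state $|0\rangle=a_0^\dagger|\Omega\rangle$. On it, the non-primary operator acts as $\cO(t)|0\rangle=i^{-\mu-1}\chi(t)a_0|0\rangle$. It removes the particle and then applies a primary field to the invariant vacuum.

\subsection{Floquet-Dirac system}

Let $W$ have period $t_F$. Then \eqref{dirac} is a Dirac equation in the real periodic metric \eqref{metric}, and its Floquet operator $U_F=U(t_F)$ is unitary. For $W=1$ and $t_F=\pi$ we have $U_F=\ue^{-2\pi ir_0}$, so all modes share one quasienergy. This is the unitary counterpart of the infinite set of zero modes in \cite{dLA}.

In general $B(t+t_F,\lambda)=U_F^\dagger B(t,\lambda)U_F$. Call $\Phi_\rho$ periodic if it is invariant under this isometry of AdS$_2$. By \eqref{main1}, this means that $\rho$ and $U_F\rho U_F^\dagger$ have the same dilaton. For $\mu\neq0$, equation \eqref{main2} then gives
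\be
\Phi_\rho\ \text{is periodic}\quad\Longleftrightarrow\quad[\rho,U_F]=0 .
\ee

The form of $U_F$ follows from the monodromy matrix of $\ddot y+Wy=0$ by the standard classification \cite{Perelomov}. If the trap is stable, meaning that all solutions $y$ are bounded, the monodromy is elliptic or $\pm1$. Then $U_F=V\ue^{-2i\vartheta R}V^\dagger$ for some $V$ and some real $\vartheta$. The states $V|n\rangle$ have quasienergies $2\vartheta r_n/t_F$ and periodic dilatons.

If the trap is unstable, $U_F$ is conjugate, up to a phase, to $\ue^{iaK}$ or $\ue^{iaD}$ with $a\neq0$. These operators have no eigenvectors. A density matrix always has a non-zero eigenspace of finite dimension, so it cannot commute with $U_F$. Hence, \emph{for a massive fermion, a state with periodic $\Phi_\rho$ exists if and only if the trap is stable}.

\section{The general dual description and conclusions}

CQM with $g\geq-\frac14$ is the one-particle sector of the model \eqref{action}, and the resulting correspondence has the following properties.
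\renewcommand{\labelenumi}{\roman{enumi})}
\begin{enumerate}
\item Every state, pure or mixed, has a real spacetime that solves the field equations. It is given by \eqref{main1} and is unique up to a source-free solution. Conformal transformations of the state act on it by isometries.
\item For $g>-\frac14$ the spacetime determines the state through \eqref{main2}.
\item In this model a massless fermion describes only $g=-\frac14$, and its spacetime records only the sums \eqref{massless}.
\item The primaries of CQM are integrals of one local bulk operator, and all the $N$-point functions are correlators in the invariant vacuum.
\item A periodic trap gives a unitary Floquet-Dirac system. For $g>-\frac14$, the periodic dilatons are those of the states that commute with the Floquet operator.
\end{enumerate}

The correspondence has three limits. Gravity is semiclassical: equation \eqref{einstein} is solved exactly, but fluctuations of the dilaton and of the boundary are not included. The map from states to spacetimes is not onto, since the bulk theory also has states with several particles. Finally, we have not treated $g<-\frac14$ or the boundary conditions that introduce a scale, for which the conformal group no longer acts on the Hilbert space of the half line.

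\appendix

\section{Test of the dilaton equations}
\label{appA}

Take an elementary state and write \eqref{ray} as $\frac12(\Phi_++\Phi_-)$, with
\be
\Phi_\pm=-\kappa\int_\lambda^{\pm\infty}\ud\lambda'\,(\lambda'-\lambda)\,T_{kk}(t,\lambda').
\ee
We show that $X_{ab}=\cE_{ab}(\Phi_\pm)-\kappa T_{ab}$ vanishes for either sign. By construction, $X_{kk}=0$.

In the frame \eqref{frame}, conservation of a symmetric tensor means
\be
(\ell-4\lambda)X_{kk}+kX_{k\ell}=0,\qquad kX_{\ell\ell}+\ell X_{k\ell}=0 .
\label{cons}
\ee
The components \eqref{components} obey these equations identically, because $\ell k=k\ell+2\lambda k$. For the stress tensor, \eqref{dirac} and \eqref{stress} give
\be
(\ell-4\lambda)T_{kk}=\mu\im(\bar v\,ku)=-kT_{k\ell},\qquad
kT_{\ell\ell}=-\mu\im(\bar u\,\ell v)-\lambda T_{k\ell}=-\ell T_{k\ell}.
\ee
So \eqref{cons} holds for $X$. It follows that $X_{k\ell}$ is independent of $\lambda$, and that if it vanishes then $X_{\ell\ell}$ is independent of $\lambda$ too. It is therefore enough to show that both tend to zero as $\lambda\to\pm\infty$.

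By \eqref{uv}, both $u$ and $v+\lambda u$ equal $|\lambda|^{-\mu-1}$ times a convergent series in $1/\lambda$, smooth in $t$. The expansions below may thus be differentiated. The leading term of $\bar u\,ku$ is real, so for some $a(t)$
\be
T_{kk}=a|\lambda|^{-2\mu-4}+O(|\lambda|^{-2\mu-5}),\qquad
\Phi_\pm=-\frac{\kappa a\,|\lambda|^{-2\mu-2}}{(2\mu+2)(2\mu+3)}+O(|\lambda|^{-2\mu-3}).
\ee
Consequently
\be
\cE_{k\ell}=O(|\lambda|^{-2\mu-2}),\qquad
\cE_{\ell\ell}=\kappa a|\lambda|^{-2\mu}+O(|\lambda|^{-2\mu-1}).
\ee
Also $T_{k\ell}=\mu\im[\bar u(v+\lambda u)]=O(|\lambda|^{-2\mu-2})$. Hence $X_{k\ell}=0$.

For the last component, the Dirac equation gives
\be
T_{\ell\ell}=(\lambda^2+W)^2\,T_{kk}-\im\big[\bar v\,\pa_tv-(\lambda^2+W)\,\bar u\,\pa_tu\big].
\ee
By \eqref{bc}, the bracket is $O(|\lambda|^{-2\mu-1})$. The terms of order $|\lambda|^{-2\mu}$ therefore cancel in $X_{\ell\ell}$, leaving $O(|\lambda|^{-2\mu-1})$. This tends to zero because $\mu>-\frac12$, and so $X_{\ell\ell}=0$.

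\section{Orthogonality test of $w$}
\label{appB}

The weight is a product of a regular and an irregular solution. This idea is borrowed from the tomography of wave packets \cite{LR}; the proof below is direct.

Set $W=1$ and $\lambda=\tan\theta$, and let a prime denote $\ud/\ud\theta$. The Dirac equation implies $\pa_t|u|^2+\pa_\lambda[|v|^2-(1+\lambda^2)|u|^2]=0$. For a stationary mode the bracket is constant, and by \eqref{bc} it is zero. Define the real functions
\be
N_n=(1+\lambda^2)|u_n|^2=|v_n|^2,\qquad P_n+iQ_n=\sqrt{1+\lambda^2}\;\bar u_nv_n .
\ee
They satisfy $|P_n|\leq N_n$ and $\int N_n\,\ud\theta=1$. With $i\pa_t=2r_n$, equation \eqref{dirac} becomes
\be
N_n'=\frac{2\mu P_n}{\cos\theta},\qquad
P_n'=-2r_nQ_n+\frac{2\mu N_n}{\cos\theta},\qquad Q_n'=2r_nP_n .
\label{system}
\ee
Let $\epsilon=\cos\theta$. Since $N_n\pm P_n=\frac12|\sqrt{1+\lambda^2}\,u_n\pm v_n|^2$, the condition \eqref{bc} gives, as $\theta\to\pm\frac\pi2$,
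\be
N_n=O(\epsilon^{2\mu}),\qquad N_n\pm P_n=O(\epsilon^{2\mu+2}),\qquad Q_n=O(\epsilon^{2\mu+1}).
\label{ends}
\ee
In particular $Q_n$ vanishes at the ends. Integrating the last equation in \eqref{system} then gives $|Q_n|\leq2r_n$, which is the bound used in section 3.3.

The ground state has $(N_0,P_0,Q_0)=A\cos^{2\mu}\theta\,(1,-\sin\theta,\cos\theta)$. A second solution of \eqref{system} with $n=0$ is
\be
\begin{gathered}
\tilde N=2\mu F,\qquad \tilde P=\cos\theta-2\mu F\sin\theta,\qquad
\tilde Q=\sin\theta+2\mu F\cos\theta,\\
F=\cos^{2\mu}\theta\int_0^\theta\frac{\ud\phi}{\cos^{2\mu}\phi}.
\end{gathered}
\ee
This is checked using $F'=1-2\mu F\tan\theta$. At the ends, $F=O(\epsilon^{2\mu})$ if $\mu<\frac12$, and $F$ is bounded otherwise. In all cases $F$ is integrable and $\epsilon F\to0$.

The weight \eqref{weight} is $w=2\tilde P\cos\theta$. Thus $w\,\ud\lambda/\sqrt{1+\lambda^2}=2\tilde P\,\ud\theta$ is integrable, and \eqref{orth} is the statement
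\be
2\int_{-\pi/2}^{\pi/2}Q_n\tilde P\,\ud\theta=\delta_{n0}.
\ee

From \eqref{system} we obtain, for $\sigma=\pm1$,
\be
\big(N_n\tilde N-P_n\tilde P+\sigma Q_n\tilde Q\big)'
=2(r_n+\sigma r_0)\big(Q_n\tilde P+\sigma P_n\tilde Q\big).
\label{wronsk}
\ee
Near $\theta=\pm\frac\pi2$ write $N_n\tilde N-P_n\tilde P=N_n(\tilde N\pm\tilde P)\mp(N_n\pm P_n)\tilde P$. There $\tilde N\pm\tilde P=O(\epsilon)$, $\tilde P=o(1/\epsilon)$ and $\tilde Q=O(1)$. By \eqref{ends}, the bracket on the left of \eqref{wronsk} is $O(\epsilon^{2\mu+1})$ and vanishes at both ends, while each term on the right is integrable. For $n\neq0$ both factors $r_n\pm r_0$ are non-zero. Hence $\int(Q_n\tilde P\pm P_n\tilde Q)\,\ud\theta=0$, and adding the two gives $\int Q_n\tilde P\,\ud\theta=0$.

For $n=0$, one integration by parts gives
\be
\int F\sin\theta\cos^{2\mu+1}\theta\,\ud\theta=\frac1{4\mu+2}\int\cos^{2\mu+2}\theta\,\ud\theta .
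\ee
Therefore
\be
2\int Q_0\tilde P\,\ud\theta=\frac{2\mu+2}{2\mu+1}\,A\int\cos^{2\mu+2}\theta\,\ud\theta
=A\int\cos^{2\mu}\theta\,\ud\theta=1 ,
\ee
which completes the proof of \eqref{orth}.

\end{document}
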